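# Ideal Quantum Measurement by an Interacting Heat Bath and Pointer at Any Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that an observable $\Lambda$ of a microscopic system is measured ideally when it is coupled, for a fixed time and with fixed strength per site, to a heat bath and a pointer that are arbitrary translation-invariant, finite-range quantum lattice systems of $N$ sites. We require only that the coupling operators do not commute with the bath and pointer Hamiltonians. Every finite positive temperature is allowed, including critical points and phase coexistence, and the Hamiltonian of the measured system is retained. The infidelity with the ideal final state is $O(N^{-1/2})$, and this order is attained. The pointer states of different outcomes have exponentially small overlap at all later times. A pointer in a pure phase registers the outcome as an extensive change of its energy.

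&nbsp;

A dynamical theory of quantum measurement must explain how the measured system loses coherence and how the device acquires a lasting record. Mozyrsky and Privman [1] assigned these tasks to two parts of the device, a heat bath and a pointer, and solved the resulting model exactly. They took the device to consist of independent oscillators, dropped the Hamiltonian of the measured system, and made the couplings very large. They also noted that the change in the pointer was not extensive.

Macroscopic records have been obtained for chains of independent spins [2,3] and for a mean-field magnet [4]. Spehner and Haake [5] treated general baths with Gaussian fluctuations, for measurements faster than the system's own evolution. Marcantoni and Merkli [6] kept the system Hamiltonian and proved that infinite coupling to a Gaussian bosonic reservoir produces a nonselective measurement, without a rate. Their extension to general reservoirs [7] uses a short-time limit in which the system and reservoir Hamiltonians drop out.

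Records have also been studied through spectrum broadcast structures [8]. The recent finite-size bounds of Gu [9] concern independent carriers, and he lists interacting baths and correlated inputs as open problems. Gaussian decoherence by spin baths is known from solvable models and numerical work [10,11]. General estimates for lattice systems assume product states [12] or decay of correlations [13].

Here we remove the three idealizations of [1] together, assume no decay of correlations, and obtain an extensive record. The main new ingredient is a Gaussian bound on the overlap of differently driven Gibbs states that holds at every temperature.

The bath and the pointer each occupy a periodic cubic lattice of $N$ sites, in any dimension, with a finite-dimensional Hilbert space at each site. The bath has Hamiltonian $B$ and coupling operator $L$, and the pointer has $P$ and $C$. Each of these four operators is the sum over all lattice translations of a fixed Hermitian operator of finite range. We set $\hbar=1$. During a time interval of length $t$, the total Hamiltonian is

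$$H=S+B+P+\Lambda\,(bL+pC).\tag{1}$$

The nonzero constants $b$ and $p$ do not depend on $N$. The system Hamiltonian $S$ is any bounded Hermitian operator. The observable $\Lambda=\sum_\lambda\lambda\Pi_\lambda$ has $m<\infty$ distinct eigenvalues, of any multiplicity. We assume that

$$[B,L]\neq0,\qquad [P,C]\neq0,\tag{2}$$

a condition that is independent of $N$ once the lattices are large.

The initial state is $\rho\otimes\theta\otimes\sigma$. Here $\rho$ is arbitrary, $\theta\propto e^{-\beta B}$, $\sigma\propto e^{-\beta P}$, and $0<\beta<\infty$. Let $r$ be the state of system and pointer at time $t$, with the bath traced over. Define

$$S_0=\sum_\lambda\Pi_\lambda S\Pi_\lambda,\qquad S_1=S-S_0,\qquad\Delta=\|S_1\|.$$

An ideal measurement would produce

$$r_{\rm id}=\sum_\lambda e^{-itS_0}\Pi_\lambda\rho\,\Pi_\lambda e^{itS_0}\otimes\sigma_\lambda,\qquad
\sigma_\lambda=e^{-it(P+p\lambda C)}\sigma\, e^{it(P+p\lambda C)}.\tag{3}$$

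We compare states by the fidelity $F(r,r')=\|\sqrt r\sqrt{r'}\|_1$.

Our main result is the following. *There are positive constants $t_0,N_0,c,\kappa$ such that, for $N\ge N_0$ and $0<t\le t_0$,*

$$1-F(r,r_{\rm id})\le\kappa\left[\frac{\Delta^2(1+\Delta t)^2\,t}{\sqrt N}+e^{-cNt^2}\right],\tag{4}$$

$$F(\sigma_\lambda,\sigma_\mu)\le e^{-cNt^2}\qquad(\lambda\ne\mu).\tag{5}$$

*The constants depend only on the local terms of the device, on $\beta,b,p$, and on the eigenvalues of $\Lambda$.* We will also show that the power $N^{-1/2}$ is optimal, that $[P,C]\ne0$ is necessary, and that the outcome can be read from the pointer's energy under an additional condition on its phases.

The bath and the pointer can be analyzed together. Let $(A,Q,\chi)$ stand for either $(B,bL,\theta)$ or $(P,pC,\sigma)$, and put

$$U_\lambda(u)=e^{-iu(A+\lambda Q)},\qquad V(u)=U_\mu(u)^\dagger U_\lambda(u),\qquad K=[Q,[A,Q]].$$

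Both (4) and (5) will follow from the estimate

$$\big\|\chi^{1/2}V(u')^\dagger V(u)\chi^{1/2}\big\|_1\le e^{-cN(\lambda-\mu)^2(u-u')^2},\qquad 0\le u,u'\le t_0.\tag{6}$$

Below, $c$ and $\kappa$ may change from line to line, and $O(x)$ denotes a quantity of norm at most $\kappa x$.

We first record a consequence of locality. Suppose the local terms of $A$ and $Q$ have norm at most $h$ and act on at most $\ell$ sites. A nested commutator of $j$ local terms acts on at most $j\ell$ sites, so it overlaps at most $j\ell^2$ translates of a further term. Any nested commutator of $j+1$ factors chosen from $A$ and $Q$ therefore has norm at most $hN\,j!\,(2h\ell^2)^j$.

Call $G=e^{z_1Z_1}\cdots e^{z_nZ_n}$ a *word* if each $Z_i$ is $A$, $Q$, or one of the $A+\lambda Q$. The $z_i$ are complex, and the length of the word is $|z|=\sum_i|z_i|$. Only words with a bounded number of factors will occur. Expand $GAG^{-1}$ or $GQG^{-1}$ in commutators. By the multinomial theorem, the terms of total degree $j$ in the $z_i$ sum to at most $\kappa N(\kappa|z|)^j$ in norm.

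For lengths below an $N$-independent constant, these operators are thus analytic in the $z_i$ and are $O(N)$. By Cauchy's estimates, so are their derivatives of any fixed order. This justifies all the Taylor remainders used below.

Next we show that short words leave the Gibbs state near equilibrium. For invertible $G$, let $\chi_G=G\chi G^\dagger/{\rm Tr}(G\chi G^\dagger)$, and let $D$ denote relative entropy. Then

$$D(\chi_G\|\chi)\le2\ln\big(\|G\|\,\|G^{-1}\|\big)+\beta\,\|GAG^{-1}-A\|.\tag{7}$$

To see this, consider $\tilde\chi=\chi^{1/2}G^\dagger G\chi^{1/2}/{\rm Tr}(\chi G^\dagger G)$. It satisfies $\tilde\chi\le\|G\|^2\|G^{-1}\|^2\chi$. Since the logarithm is operator monotone, $D(\tilde\chi\|\chi)$ is at most the first term in (7). The states $\tilde\chi$ and $\chi_G$ have the same eigenvalues, and $[A,\chi]=0$ gives ${\rm Tr}(\tilde\chi A)={\rm Tr}(\chi_G\,GAG^{-1})$. Hence

$$D(\chi_G\|\chi)-D(\tilde\chi\|\chi)=\beta\,{\rm Tr}\big[\chi_G(A-GAG^{-1})\big],$$

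which proves (7). For a short word it follows that $D(\chi_G\|\chi)\le\kappa|z|N$.

We use the following standard facts about finite-range quantum spin systems [14]. An *equilibrium state* is a translation-invariant state of the infinite lattice that maximizes the entropy density minus $\beta$ times the energy density. The maximum equals $\lim N^{-1}\ln{\rm Tr}\,e^{-\beta A}$, and the maximizers form a compact convex set.

Every equilibrium state $\omega$ satisfies the KMS condition for the dynamics generated by $A$. In particular, it is stationary, and $\omega([Y,[A,Y]])\ge0$ for local Hermitian $Y$. Finally, since the spin algebra is simple and the modular group is unique, a state is KMS at a given $\beta$ for at most one dynamics.

Let $Z$ be the sum of the translates of a fixed local Hermitian operator, and let $I_Z$ be the interval of values of its density in equilibrium states. For every $\eta>0$ there is an $\varepsilon>0$ such that, for all large $N$ and all states $\chi'$,

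$$D(\chi'\|\chi)\le\varepsilon N\quad\Longrightarrow\quad{\rm dist}\big({\rm Tr}(\chi'Z)/N,\;I_Z\big)\le\eta.\tag{8}$$

Otherwise there would be counterexamples with $N\to\infty$ and $D/N\to0$. Average them over translations, which does not increase $D$, and take a subsequence converging on every finite box to a state $\omega$. The energy densities converge. By subadditivity of entropy over boxes, the entropy density of $\omega$ is at least the upper limit of the entropies per site. Since $D/N\to0$, the state $\omega$ is an equilibrium state. Its density of $Z$ lies outside $I_Z$, which is a contradiction.

Assumption (2) enters through the fact that $K$ has strictly positive density in every equilibrium state $\omega$. The argument is related to the proof of strict convexity of the pressure [15]. For local Hermitian operators define

$$(\xi,\xi')=\sum_v\omega\big([\xi_v,[A,\xi']]\big),$$

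where $\xi_v$ is the translate of $\xi$ by $v$. The sum is finite. This real bilinear form is symmetric, by the Jacobi identity, stationarity and translation invariance. It is also nonnegative: take $Y$ to be the sum of $\xi_v$ over a large box and divide by the volume. If $q$ is the local term of $Q$, the density of $K$ is $(q,q)$.

Suppose that $(q,q)=0$. The Schwarz inequality gives $(\xi,q)=0$ for every $\xi$. This says that $\omega([\xi,J])=0$, where $J=i[A,Q]$. Local operators form a core for the generator of the dynamics $\gamma_s$ with Hamiltonian $J$, so $\omega$ is invariant under $\gamma_s$.

Let $\alpha_u$ be the dynamics generated by $A$. Then $\omega$ is KMS for both $\alpha_u$ and $\gamma_s\alpha_u\gamma_{-s}$, so these coincide. Differentiating in $s$ and $u$ shows that $[J,A]$ commutes with every local operator. On a large periodic lattice it is therefore a traceless multiple of the identity, and vanishes. But then ${\rm Tr}\,J^2=i\,{\rm Tr}([J,A]Q)=0$, contrary to (2).

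By compactness, the equilibrium densities of $K$ have a positive minimum $2f$. Applying (8) with $\eta=f$, and then (7), we conclude that for large $N$

$${\rm Tr}(\chi_GK)\ge fN\tag{9}$$

for every word $G$ shorter than an $N$-independent constant.

We now prove (6) by inserting a nonunitary transformation, in the spirit of the complex rotations of McBryan and Spencer [16] and Koma and Tasaki [17]. For small $0<y<\beta/2$ and small real $a$, let

$$Q_y=e^{-yA}Qe^{yA},\qquad M=e^{iaQ_y}=e^{-yA}e^{iaQ}e^{yA}.$$

Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Hölder's inequality, with exponents $\beta/(\beta-2y)$ and $\beta/(2y)$, gives for either sign of $a$

$$\|M\chi^{1/2}\|_2^2=\frac{{\rm Tr}\big(e^{-(\beta-2y)A}\,e^{-iaQ}e^{-2yA}e^{iaQ}\big)}{{\rm Tr}\,e^{-\beta A}}\le1.\tag{10}$$

Since $Q_y^\dagger=Q_{-y}$, we have $(M^\dagger)^{-1}=Te^{-iaQ_y}$ with $T=e^{iaQ_{-y}}e^{iaQ_y}$. Moreover,

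$$\frac{dT}{da}=i\big(Q_{-y}+e^{iaQ_{-y}}Q_ye^{-iaQ_{-y}}\big)T=i\big(Q_{-y}+Q_y+O(|a|N)\big)T.$$

The operator $Q_{-y}+Q_y$ is Hermitian, so $\|T\|\le e^{\kappa a^2N}$. Together with (10), this yields

$$\|(M^\dagger)^{-1}\chi^{1/2}\|_2\le e^{\kappa a^2N}.\tag{11}$$

By symmetry we may take $\tau=u-u'\ge0$. Put $\delta=\mu-\lambda$ and $Y(v)=V(u')^\dagger V(v)$ for $u'\le v\le u$. Then $Y(u')=1$ and $dY/dv=i\delta XY$, where

$$X=V(u')^\dagger U_\mu(v)^\dagger\,Q\,U_\mu(v)V(u')$$

is Hermitian. It is the conjugate of $Q$ by a word of length at most $3t_0$. Expanding successively in $a$, in $y$, and in the times, we find

$$MXM^{-1}=X+ia[Q,X]+iayK+O\big(a^2N+|a|y(y+t_0)N\big).\tag{12}$$

Let $g(v)=\ln\|MY(v)\chi^{1/2}\|_2^2$. Its derivative is the expectation of $i\delta MXM^{-1}+{\rm h.c.}$ in the state $\chi_G$ with $G=MY(v)$. The first two terms of (12) are Hermitian and cancel in this expression, leaving

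$$g'(v)=-2a\delta y\,{\rm Tr}(\chi_GK)+|\delta|\,O\big(a^2N+|a|y(y+t_0)N\big).$$

The word $G$ has length at most $2y+|a|+4t_0$. Fix $y$ and $t_0$ small enough that (9) applies for small $a$, and that $\kappa(y+t_0)\le f$. Give $a$ the sign of $\delta$. Since $g(u')\le0$ by (10), integration gives

$$g(u)\le\big(-|a\delta|\,yf+\kappa|\delta|a^2\big)\tau N.$$

The Schwarz inequality and (11) now imply

$$\|\chi^{1/2}Y(u)\chi^{1/2}\|_1\le\|(M^\dagger)^{-1}\chi^{1/2}\|_2\;e^{g(u)/2}\le\exp\big(\kappa a^2N-\tfrac12|a\delta|\,yf\tau N\big).$$

Choose $|a|=|\delta|yf\tau/(4\kappa)$, which is small when $t_0$ is small. The exponent becomes $-N(\delta yf\tau)^2/(16\kappa)$. This proves (6).

Decoherence by the bath follows at once. Let $r_0$ be the state of system and pointer obtained with $S$ replaced by $S_0$. Using superscripts for the two parts of the device, we have

$$r_0=\sum_{\lambda,\mu}e^{-itS_0}\Pi_\lambda\rho\,\Pi_\mu e^{itS_0}\otimes U^P_\lambda(t)\,\sigma\,U_\mu^P(t)^\dagger\;{\rm Tr}\big(\theta\,U^B_\mu(t)^\dagger U^B_\lambda(t)\big).$$

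The terms with $\lambda=\mu$ sum to $r_{\rm id}$. In the other terms, the bath trace is bounded by (6) with $u'=0$ and $u=t$. Hence

$$\|r_0-r_{\rm id}\|_1\le m^2e^{-cNt^2}.\tag{13}$$

It remains to restore $S_1$, which causes transitions between the eigenspaces of $\Lambda$. The elementary bound $\Delta t$ on their amplitude does not decrease with $N$. However, (6) shows that transitions occurring at different times leave the device in almost orthogonal states, so their amplitudes cannot add coherently.

Let $\Psi=\psi\otimes\phi$ purify the initial state, with $\psi$ purifying $\rho$ and $\phi$ purifying $\theta\otimes\sigma$. Define

$$W(u)=e^{-iuH},\qquad W_0(u)=e^{-iu(H-S_1)},$$

$$S_I(u)=W_0(u)^\dagger S_1W_0(u),\qquad\Phi(u)=\int_0^uS_I(v)\Psi\,dv.$$

The vector $\Phi(u)$ is a sum, over pairs $\lambda\neq\mu$, of

$$\int_0^u\big(e^{ivS_0}\Pi_\mu S_1\Pi_\lambda e^{-ivS_0}\psi\big)\otimes V^B(v)V^P(v)\phi\;dv.$$

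The first factor has norm at most $\Delta$. The overlap of the second factors at times $v$ and $v'$ is a product of two traces, each bounded by (6). Therefore

$$\|\Phi(u)\|^2\le\kappa\Delta^2\int_0^u\!\!\int_0^ue^{-cN(v-v')^2}dv\,dv'\le\frac{\kappa\Delta^2u}{\sqrt N}.\tag{14}$$

To control all orders in $S_1$ we integrate by parts, as in [18]. The unitary $\Omega=W_0^\dagger W$ satisfies $d\Omega^\dagger/du=i\Omega^\dagger S_I$. Thus $\Omega(t)^\dagger\Psi-\Psi=i\int_0^t\Omega^\dagger\Phi'\,du$, which gives the exact identity

$$\Psi-\Omega(t)\Psi=i\Phi(t)+\Omega(t)\int_0^t\Omega(u)^\dagger S_I(u)\Phi(u)\,du.\tag{15}$$

By (14),

$$\|W(t)\Psi-W_0(t)\Psi\|^2\le\kappa\Delta^2(1+\Delta t)^2\,t\,N^{-1/2}.\tag{16}$$

The Bures distance $d=\sqrt{2-2F}$ is a metric. It is at most the distance between any two purifications, and $d^2$ is at most the trace norm of the difference of the states [19]. Hence

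$$1-F(r,r_{\rm id})\le d(r,r_0)^2+d(r_0,r_{\rm id})^2,$$

and (13) and (16) prove (4). No condition $\Delta t\ll1$ is needed.

The power of $N$ in (4) cannot be improved. Let the system be a qubit with $\Lambda={\rm diag}(0,1)$ and $S=\Delta s^x$, where $s^x,s^z$ are Pauli matrices, and start it in the state $\lambda=0$. Let $B$ and $P$ be sums of $s^z$ over the sites, let $L$ and $C$ be sums of $s^x$, and take $b=p=1$.

The overlap of the device vectors at time separation $\tau$ is the $2N$th power of

$$\big\langle e^{-i\tau s^z}e^{i\tau(s^z+s^x)}\big\rangle_\beta=1-\tfrac12\tau^2+O(|\tau|^3).$$

At $\tau=x/\sqrt N$ this power tends to $e^{-x^2}$. Dominated convergence, justified by (6), gives $\sqrt N\,\|\Phi(u)\|^2\to\sqrt\pi\,\Delta^2u$. Projecting (15) with $\Pi_1$, we obtain

$$\|\Pi_1W(t)\Psi\|\ge\|\Phi(t)\|-\Delta\int_0^t\|\Phi(u)\|\,du=\big(1-\tfrac23\Delta t+o(1)\big)\|\Phi(t)\|.$$

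Since $r_{\rm id}$ is supported on $\Pi_0$, we have $F^2\le1-\|\Pi_1W(t)\Psi\|^2$. For fixed $t\le t_0$ with $\Delta t\le1$, it follows that

$$\liminf_{N\to\infty}\sqrt N\,\big[1-F(r,r_{\rm id})\big]\ge\frac{\sqrt\pi}{18}\,\Delta^2t.\tag{17}$$

This example also shows that some restriction on $t$ is unavoidable. At $t=\pi/\sqrt2$ the pointer spins complete a full precession, so $\sigma_1=\sigma_0$ and the record disappears.

We turn to the information held by the pointer. By unitary invariance of the trace norm,

$$F(\sigma_\lambda,\sigma_\mu)=\|\sigma^{1/2}V^P(t)\sigma^{1/2}\|_1,$$

so (5) is a case of (6). For $m$ equiprobable states, the square-root measurement has average error at most $m^{-1}\sum_{\lambda\ne\mu}F(\sigma_\lambda,\sigma_\mu)$ [20]. A single reading of the pointer therefore identifies each $\sigma_\lambda$ with error at most $m^2e^{-cNt^2}$.

The square root of the probability of any event changes by at most $d(r,r_{\rm id})$ on passing from $r_{\rm id}$ to $r$. For fixed $t$, the reading therefore disagrees with the system's eigenvalue with probability $O(N^{-1/2})$. The outcome probabilities differ from the Born values ${\rm Tr}(\rho\Pi_\lambda)$ by at most $O(N^{-1/4})$; we do not claim that this last order is optimal.

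After the interaction is switched off, the system, bath and pointer evolve by separate unitaries. Thus (4) and (5), with the ideal state evolved in the same way, hold at all later times. With several independent pointers the same proof gives a spectrum broadcast structure [8], in which each pointer carries its own record.

The condition on the pointer in (2) is necessary. If $[P,C]=0$, both $H$ and the initial state are block diagonal in the joint eigenspaces of $P$ and $C$. In each block they act on the pointer as multiples of the identity. The pointer then remains in the state $\sigma$, whatever the state of the system.

In a pure phase, the record can be read from a conserved macroscopic quantity. Suppose that all equilibrium states of the pointer give the same density $E_0$ to $P$ and the same density $K_0$ to $[C,[P,C]]$. We have already shown that $K_0>0$. The assumption holds if the equilibrium state is unique, and also if the coexisting phases are related by a symmetry of $P$ that maps $C$ to $\pm C$. Suppose further that the numbers $\lambda^2$ are distinct, which can be arranged by adding a constant to $\Lambda$. Define

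$$E_\lambda=E_0+\tfrac12p^2\lambda^2t^2K_0,\qquad w=\tfrac14p^2t^2K_0\min_{\lambda\ne\mu}|\lambda^2-\mu^2|.$$

The values $E_\lambda$ are at least $2w$ apart. We claim that, after decreasing $t_0$ if necessary, for each $0<t\le t_0$ there is a $c_t>0$ such that for large $N$

$${\rm Prob}_{\sigma_\lambda}\big(|P/N-E_\lambda|\ge w\big)\le2e^{-c_tN}.\tag{18}$$

The energy after the interaction is represented by $\mathcal E=U^P_\lambda(t)^\dagger P\,U_\lambda^P(t)$, whose expansion is

$$\mathcal E=P-ip\lambda t[P,C]+\tfrac12p\lambda t^2[P,[P,C]]+\tfrac12p^2\lambda^2t^2[C,[P,C]]+O(t^3N).\tag{19}$$

The second and third terms have zero density in every equilibrium state, by stationarity. The four displayed terms together therefore have the single equilibrium density $E_\lambda$. For small $t_0$, the remainder is at most $wN/4$.

Let $\varphi(x)=\ln{\rm Tr}(\sigma e^{x\mathcal E})$. Then $\varphi'(x)={\rm Tr}(\sigma_G\mathcal E)$, where

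$$G=U_\lambda^P(t)^\dagger e^{xP/2}U^P_\lambda(t).$$

We have $\|G\|\,\|G^{-1}\|\le e^{|x|\|P\|}$. Also $GPG^{-1}-P=O(|x|N)$, because this difference vanishes at $x=0$ and has derivative $O(N)$. By (7), $D(\sigma_G\|\sigma)\le\kappa|x|N$.

Now apply (8) with $\eta=w/4$. There is an $x_0>0$, independent of $N$, such that $|\varphi'(x)/N-E_\lambda|\le w/2$ for $|x|\le x_0$. The exponential Chebyshev inequality at $x=\pm x_0$ gives (18), with $c_t=x_0w/2$.

For $\lambda\neq0$ the pointer thus gains an energy proportional to its volume, although the coupling per site is microscopic. As in [4], the system interacts with every site, and the energy is supplied by the agent that switches the interaction. Since $P$ is conserved afterwards, this record survives any internal thermalization of the pointer.

The constants $t_0$, $c$ and $N_0$ rest on a compactness argument, and we have not determined their dependence on temperature. Translation invariance was needed for (4) and (5) only to obtain (9), so these bounds hold for any finite-range lattice device with uniformly bounded terms that satisfies (9). Oscillator devices have unbounded operators and fall outside our hypotheses. For them, the bath overlap used in (14) has the exactly known modulus $\exp[-2b^2(\lambda-\mu)^2\Gamma(v-v')]$, with $\Gamma$ as in [1], and the argument leading to (16) applies with $b^2$ in place of $N$. We do not address how a single outcome is selected from the mixture (3).

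In summary, an interacting lattice bath and pointer satisfying (2) perform an ideal measurement at any finite positive temperature, in a time independent of their size and with the system's own dynamics included. The infidelity is of optimal order $N^{-1/2}$, and the record is permanent.
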